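\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bM}{\mathbf M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
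\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Isomorphism of twisted forms of\\ Kac-Moody loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\g$ be an indecomposable symmetrizable Kac-Moody algebra over an algebraically closed field $k$ of characteristic 0, and let $R=k[t,t^{-1}]$. We extend the classification of the loop algebras of $\g$ to all twisted forms of $\g\ot R$, up to isomorphism over $R$ and over $k$. A condition on the Dynkin diagram decides whether a given outer class carries only its loop algebra or $|k|$ nonisomorphic forms. This answers a question of Pianzola.
\end{abstract}

\section{Introduction}

Kac's realization of the affine Lie algebras starts from a Lie algebra $\g$ with a finite order automorphism $\sigma$ and produces a loop algebra $L(\g,\sigma)$. This is a Lie algebra over $R=k[t,t^{-1}]$, and it becomes isomorphic to $\g\ot R$ once a root of $t$ is adjoined. Loop algebras are thus examples of \emph{twisted forms} of $\g\ot R$, that is, of Lie $R$-algebras that become isomorphic to $\g\ot R$ after some faithfully flat base change.

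In this paper we classify all twisted forms when $k$ is algebraically closed of characteristic 0 and $\g$ is the Kac-Moody algebra of an indecomposable symmetrizable matrix $A=(a_{ij})_{i,j\in I}$.

To describe what is known, let $\Aut(A)$ be the group of diagram automorphisms and let $\omega$ be the Chevalley involution. The outer automorphism group $\Out(A)$ is $\Aut(A)$ in finite type and $\langle\omega\rangle\times\Aut(A)$ otherwise. Let $p:\Aut(\g)\to\Out(A)$ be the projection, and write $\mu_1\sim\mu_2$ if $\mu_1$ is conjugate to $\mu_2$ or to $\mu_2^{-1}$. The main theorem of Allison, Berman and Pianzola \cite[Theorem 9.3]{ABP} is that
\begin{equation}\label{abp}
L(\g,\sigma_1)\simeq_k L(\g,\sigma_2)\iff p(\sigma_1)\sim p(\sigma_2).
\end{equation}
In finite type Pianzola proved more: every twisted form is a loop algebra, and the twisted forms correspond bijectively to the conjugacy classes of $\Out(A)$ (\cite[Proposition 10]{P1}, \cite{P2}). He asked whether this holds for symmetrizable Kac-Moody algebras \cite[Remark 12]{P1}. Statement \eqref{abp} settles the part of the question that concerns loop algebras.

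We attach to every twisted form $\cL$ a conjugacy class $p(\cL)$ in $\Out(A)$, its \emph{outer class}. For $L(\g,\sigma)$ it is the class of $p(\sigma)$. Given $\mu\in\Out(A)$, put
\begin{equation}\label{J}
\Gamma_\mu=\langle\mu\rangle\cap\Aut(A),\qquad
J(\mu)=\Bigl\{i\in I:\ \sum_{j\in\Gamma_\mu i}a_{ij}>0\Bigr\}.
\end{equation}
Thus $J(\mu)$ is the union of the $\Gamma_\mu$-orbits of finite type. The equality $J(\mu)=I$ is the \emph{linking condition} of \cite{FSS} for a generator of $\Gamma_\mu$.

Our first main result, Theorem \ref{Class}, gives a normal form for the twisted forms of outer class $\mu$. Each of them is obtained by modifying $L(\g,\mu)$ at finitely many points of $k^\times$, using the unipotent radical of the parabolic subgroup of type $J(\mu)$. The theorem also says when two normal forms are isomorphic, over $R$ or over $k$.

Our second main result, Theorem \ref{Main}, is the following dichotomy.
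\begin{itemize}
\item If $J(\mu)=I$, every twisted form of outer class $\mu$ is $R$-isomorphic to $L(\g,\mu)$.
\item If $J(\mu)\ne I$, the twisted forms of outer class $\mu$ fall into exactly $|k|$ isomorphism classes over $k$. Only one of these contains a loop algebra of $\g$.
\end{itemize}
So Pianzola's question has a positive answer exactly when every diagram automorphism satisfies the linking condition. In that case \eqref{abp} holds for all twisted forms, with $p(\cL)$ in place of $p(\sigma)$. For instance, $E_{10}\ot R$ has exactly two twisted forms. For every $A$ not of finite type we also obtain a new proof of \eqref{abp}, which does not use the classification of finite order automorphisms in \cite{KW}.

When $A$ is affine and $\mu\in\Aut(A)$, the problem is closely tied to forms of finite dimensional simple Lie algebras over Laurent polynomials in two variables. There Gille and Pianzola \cite{GP} found forms that are not multiloop algebras, the first being the Margaux algebra. Chernousov, Gille and Pianzola \cite{CGP} and Stavrova \cite{Sta} showed that this cannot occur for isotropic forms. The affine case of our dichotomy should be read alongside those results. Their proofs rest on finite dimensional reductive group schemes, which do not describe the automorphism groups in indefinite type.

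As for methods, we use the double coset approach that Harder \cite{H} developed for groups over Dedekind rings. We first determine a form over $k(t)$ and over each completion of $R$, by descent in the twin building. When the Galois group preserves the two halves, the descent over a field is essentially R\'emy's theory of almost split forms \cite{R}. When it exchanges them, we lower the codistance between a chamber and its image, as is done for involutions in \cite{GHM}. The local pieces are then compared by strong approximation. Only the Levi subgroup of type $J(\mu)$ has points over $k(t)$, and this is the source of the dichotomy. The passage from $k$-isomorphism to $R$-isomorphism uses the centroid, as in \cite{ABP}.

\medskip\noindent\emph{Assumptions and notation.}
We keep the hypotheses on $k$ and $A$ made in \cite[Theorem 9.3]{ABP}. Because finite type is covered by \cite{P1}, \emph{we assume that $A$ is not of finite type}. Let $e_i,f_i$ be the Chevalley generators, $Q$ the root lattice and $W$ the Weyl group. The derived algebra is $\g'=\fn^-\oplus\h'\oplus\fn^+$. Its centre $\fc$ is also the centre of $\g$ and the centralizer of $\g'$ in $\g$. For $J\subseteq I$, let $\g_J$ be the subalgebra generated by the $e_j,f_j$ with $j\in J$, and put $\fn_J^\pm=\g_J\cap\fn^\pm$. The group $\Out(A)$ acts on $\g$ as in \cite[\S\S6,7]{ABP}.

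All fields contain $k$, and $\fa(D)$ means $\fa\ot_kD$. Fix compatible primitive roots of unity $\zeta_m$. The letter $m$ denotes a period of the automorphisms under discussion. Put
$$K=k(t),\qquad S=k[z,z^{-1}],\qquad \tilde K=k(z),\qquad t=z^m,$$
and let $\delta$ be the automorphism $z\mapsto\zeta_mz$. If $\sigma$ is an automorphism of a Lie algebra $\fa$ with $\sigma^m=1$, then $L(\fa,\sigma)$ is the fixed algebra of $\sigma\ot\delta^{-1}$ in $\fa(S)$. It is a free $R$-module, it is independent of $m$ up to $R$-isomorphism, and $L(\fa,\sigma)\ot_RS=\fa(S)$ \cite[\S\S2,3]{ABP}.

For $x\in k^\times$ put $O_x=k[[t-x]]$ and $K_x=k((t-x))$. For an $R$-module $\cL$, write $\cL_K=\cL\ot_RK$ and $\cL_x=\cL\ot_RO_x$. We fix an $m$th root $z_x\in O_x$ of $t$ and embed $\tilde K$ in $K_x$ by $z\mapsto z_x$. This identifies $L(\fa,\sigma)_x$ with $\fa(O_x)$.

\section{Twisted forms}

In this section $\fa$ is $\g$ or $\g'$. Both are finitely generated. A \emph{twisted form} of $\fa(R)$ is a Lie $R$-algebra $\cL$ such that $\cL\ot_R\tilde R\simeq_{\tilde R}\fa(\tilde R)$ for some faithfully flat commutative $R$-algebra $\tilde R$.

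\begin{lm}\label{Finite}
Let $\cL$ be a twisted form of $\fa(R)$. Then $\cL$ is torsion free and finitely generated as a Lie $R$-algebra. It becomes isomorphic to $\fa(\tilde F)$ over a finite extension $\tilde F$ of $K$. For each $x\in k^\times$, it becomes isomorphic to $\fa(\tilde O)$ over $\tilde O=k[[(t-x)^{1/e}]]$ for some $e\geq1$.
\end{lm}

\begin{proof}
Flatness descends, so $\cL$ is torsion free. Only finitely many elements of $\cL$ are needed to express a finite generating set of $\fa$ in $\cL\ot_R\tilde R$. These elements generate $\cL$, by faithful flatness.

Choose a finitely generated $R$-subalgebra $R_1\subseteq\tilde R$ over which the isomorphism and its inverse are defined on generators. Then $\cL\ot_RR_1\simeq\fa(R_1)$. The ring $R_1$ is torsion free over $R$, and its spectrum maps onto that of $R$. Hence through some point above $x$ there is an irreducible curve on which $t$ is not constant. Take for $\tilde F$ the function field of this curve, and for $\tilde O$ a completed local ring of its normalization above $x$.
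\end{proof}

\begin{lm}\label{Glue}
Let $\cL_0=L(\fa,\sigma)$. Let $g_x\in\Aut_{K_x}(\fa(K_x))$ for $x\in k^\times$, with $g_x=1$ outside a finite set $X$. There is a unique $R$-submodule $\cL$ of $(\cL_0)_K$ with $\cL_x=g_x\fa(O_x)$ for all $x$, and $\cL$ is a twisted form of $\fa(R)$.
\end{lm}

\begin{proof}
The only candidate is the set $\cL$ of elements that lie in $g_x\fa(O_x)$ for all $x$. It is a subalgebra. Let $Y$ be a finite dimensional subspace of $(\cL_0)_K$. Then $(Y\ot_KK_x)\cap g_x\fa(O_x)$ is an $O_x$-lattice in $Y\ot_KK_x$, and it equals $(Y\cap\cL_0)_x$ for $x\notin X$. By the local-global correspondence for lattices over a Dedekind ring, these lattices are the completions of $Y\cap\cL$. Taking the union over $Y$ gives $\cL_x=g_x\fa(O_x)$.

If $f=\prod_{x\in X}(t-x)$, then $\cL[1/f]=\cL_0[1/f]$. So $\cL$ becomes trivial over the faithfully flat algebra $S[1/f]\times\prod_{x\in X}O_x$.
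\end{proof}

\begin{lm}\label{Centroid}
Every $k$-isomorphism between twisted forms of $\g'(R)$ is semilinear with respect to an automorphism $t\mapsto at^{\ep}$ of $R$, where $a\in k^\times$ and $\ep=\pm1$.
\end{lm}

\begin{proof}
The algebra $\g'$ is perfect, and the centroid of $\g'(D)$ is $D$ for every commutative $k$-algebra $D$ \cite[Lemmas 4.2 and 6.2]{ABP}. A twisted form $\cL$ is therefore perfect, so every element of its centroid over $k$ is $R$-linear. Such an element becomes multiplication by some $r\in\tilde R$ after base change. The two images of $r$ in $\tilde R\ot_R\tilde R$ act in the same way, so they agree, and $r\in R$. Thus the centroid of $\cL$ is $R$. A $k$-isomorphism induces a $k$-isomorphism of centroids, and the lemma follows.
\end{proof}

\section{The automorphism group of $\g'$}\label{SecAut}

Let $F$ be a field. The torus $T(F)=\Hom(Q,F^\times)$ acts on $\g'(F)$ by scalars on the root spaces. For a $k$-subalgebra $D$ of $F$ and $J\subseteq I$, let $E_J(D)$ be the group generated by the $\exp(a\ad e_j)$ and $\exp(a\ad f_j)$ with $a\in D$ and $j\in J$. Put
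$$M_J(F)=E_J(F)T(F),\qquad G(F)=M_I(F).$$
The theorem of Peterson and Kac (\cite{PK}, \cite[Proposition 7.3]{ABP}) states that
\begin{equation}\label{PK}
\Aut_F(\g'(F))=G(F)\rtimes\Out(A).
\end{equation}
Hence, for $\gamma\in\Aut_k(F)$, every $\gamma$-semilinear automorphism of $\g'(F)$ is uniquely of the form $g(\kappa\ot\gamma)$ with $g\in G(F)$ and $\kappa\in\Out(A)$. We call $\kappa$ its \emph{outer part}. Outer parts multiply.

Let $B^\pm(F)$ be generated by $T(F)$ and the real root groups of the given sign. These groups belong to a twin BN-pair of $G(F)$ with Weyl group $W$ (see \cite{KP}, \cite{R}, \cite[Chapter 8]{AB}). We recall what we need in terms of subalgebras. Put $\fb^\pm=\h'\oplus\fn^\pm$. The stabilizer of $\fb^\pm(F)$ in $G(F)$ is $B^\pm(F)$, and its orbit $\cB^\pm(F)$ is the set of chambers of a building. The residues of type $J$ are the translates of the orbit of $\fb^\pm(F)$ under
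$$P^\pm_J(F)=\langle B^\pm(F),M_J(F)\rangle=B^\pm(F)W_JB^\pm(F).$$
Residues of type $\{i\}$ are called \emph{$i$-panels}. Any two chambers of one building are joined by a chain of panels.

By the Birkhoff decomposition, each pair $(\fb_1,\fb_2)\in\cB^+(F)\times\cB^-(F)$ is $G(F)$-conjugate to $(\fb^+(F),w\fb^-(F))$ for a unique $w\in W$. Counting roots gives
\begin{equation}\label{dim}
\dim(\fb_1\cap\fb_2)=|I|+\ell(w).
\end{equation}
The pair is \emph{opposite} if $w=1$. A semilinear automorphism with outer part $\nu\in\Aut(A)$ preserves both buildings, and it acts through $\nu$ on types and on $w$. The involution $\omega$ exchanges the two buildings and preserves types.

Let $\cR$ be a residue whose type $J$ is of finite type. Let $\fp(\cR)$ be the sum of its members and $\fr(\cR)$ their intersection. Inspection of the standard residues shows that
$$\fs(\cR):=\fp(\cR)/\fr(\cR)\simeq\g_J(F),$$
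and that $\fb\mapsto\fb/\fr(\cR)$ identifies $\cR$ with the set of Borel subalgebras of the finite dimensional semisimple algebra $\fs(\cR)$.

For arbitrary $J\subseteq I$, the \emph{$J$-grading} $\g'=\bigoplus_{r\in\Z}\g'[r]$ is defined by $\deg e_i=-\deg f_i$, with this number equal to $0$ for $i\in J$ and to $1$ for $i\notin J$. The group $P_J^+(F)$ preserves the subspaces $\g'(F)[\ge r]$. So each $q\in P_J^+(F)$ has an associated graded automorphism $\gr q$ of $\g'(F)$.

The map $\gr$ is the identity on $M_J(F)$, which contains the real root groups of degree $0$, and it kills the real root groups of positive degree. It is therefore a retraction onto $M_J(F)$. Its kernel is denoted by $V_J(F)$. An element of $P_J^+(F)\cap P_J^-(F)$ preserves the grading, so it equals its image under $\gr$. Thus
\begin{equation}\label{Levi}
P_J^+(F)=V_J(F)\rtimes M_J(F),\qquad P_J^+(F)\cap P_J^-(F)=M_J(F).
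\end{equation}

For the rest of this section, $O=k[[\varpi]]$ and $F=k((\varpi))$. For a subspace $\fb$ of $\g'(F)$, let $\bar\fb$ be the image of $\fb\cap\g'(O)$ in $\g'$. The first assertion below is the usual Iwasawa decomposition.

\begin{lm}\label{Iwasawa}
We have $G(F)=E_I(O)B^\pm(F)=B^\pm(F)E_I(O)$. The map $\fb\mapsto\bar\fb$ sends $\cB^\pm(F)$ to $\cB^\pm(k)$, and it sends the $i$-panel of $\fb$ onto the $i$-panel of $\bar\fb$.
\end{lm}

\begin{proof}
The $i$-panel of $\fb^\pm(F)$ is a projective line. The group $E_{\{i\}}(O)$, which is the image of $\mathrm{SL}_2(O)$, acts transitively on it. Induction along chains of panels shows that $E_I(O)$ is transitive on $\cB^\pm(F)$. This gives the decompositions.

An element $e\in E_I(O)$ stabilizes $\g'(O)$ and reduces to some $\bar e\in G(k)$. So $e\fb^\pm(F)$ reduces to $\bar e\fb^\pm$. The last assertion holds because $E_{\{i\}}(O)$ reduces onto $E_{\{i\}}(k)$.
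\end{proof}

A \emph{model} of $\g'(F)$ is a subalgebra $g\g'(O)$ with $g\in G(F)$. Fix $J$. For a model $\Lambda$, let $\gr\Lambda$ be the sum over $r$ of the projections of $\Lambda\cap\g'(F)[\ge r]$ to $\g'(F)[r]$. If $\Lambda$ is graded, then $\gr\Lambda=\Lambda$.

\begin{lm}\label{Graded}
Let $\Lambda$ be a model.
\begin{itemize}
\item[\rm(a)] $\gr\Lambda\in M_J(F)\g'(O)$, and $\gr(g\Lambda)=g\gr\Lambda$ for $g\in M_J(F)$.
\item[\rm(b)] $\gr\Lambda=\g'(O)$ if and only if $\Lambda\in V_J(F)\g'(O)$.
\end{itemize}
\end{lm}

\begin{proof}
By Lemma \ref{Iwasawa}, $\Lambda=q\g'(O)$ for some $q\in P_J^+(F)$. For every such $q$ we have $\gr\Lambda=(\gr q)\g'(O)$. Both assertions now follow from \eqref{Levi}.
\end{proof}

\section{Forms over fields of dimension one}

The fields $k(t)$ and $k((\varpi))$, and their finite extensions, are $C_1$ fields. Over such a field every semisimple Lie algebra has a Borel subalgebra and every torus has trivial $H^1$ \cite[II.3 and III.2]{Se}.

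We also use the fixed point theorem for buildings: a finite group of automorphisms of a building stabilizes a residue of finite type (\cite{D}, \cite[Chapter 12]{AB}). The group is allowed to permute the types, since the metric of the Davis realization is invariant under diagram automorphisms.

\begin{prop}\label{Field}
Let $F$ be $k(t)$ or $k((\varpi))$, and let $\tilde F/F$ be a finite Galois extension with group $\Pi$. Let $\gamma\mapsto\gamma^*$ be an action of $\Pi$ on $\g'(\tilde F)$, where $\gamma^*$ is a $\gamma$-semilinear automorphism with outer part $\mu_\gamma$. Then there is $g\in G(\tilde F)$ such that
$$g^{-1}\gamma^*g=\mu_\gamma\ot\gamma\quad\text{for all }\gamma\in\Pi.$$
\end{prop}

\begin{proof}
Let $\Pi_0=\{\gamma:\mu_\gamma\in\Aut(A)\}$, a subgroup of index at most 2. It stabilizes a residue $\cR$ of finite type in $\cB^+(\tilde F)$, and so acts semilinearly on $\fs(\cR)$. The algebra of fixed points has a Borel subalgebra. Hence $\Pi_0$ fixes a chamber of $\cB^+(\tilde F)$, and likewise one of $\cB^-(\tilde F)$.

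Call $(\fb_1,\fb_2)\in\cB^+(\tilde F)\times\cB^-(\tilde F)$ \emph{stable} if $\Pi$ preserves the set $\{\fb_1,\fb_2\}$. We have just produced a stable pair when $\Pi=\Pi_0$. Otherwise fix $\theta\in\Pi\setminus\Pi_0$. Then $(\fb,\theta^*\fb)$ is stable whenever $\Pi_0$ fixes $\fb\in\cB^+(\tilde F)$.

Choose a stable pair for which $\dim(\fb_1\cap\fb_2)$ is minimal, and write it as $(h\fb^+,hw\fb^-)$ with $h\in G(\tilde F)$. We claim that $w=1$. Suppose not. The set
$$D=\{i\in I:\ell(s_iw)<\ell(w)\}$$
is nonempty, and it is of finite type, as is every descent set in a Coxeter group. Since $\Pi_0$ fixes $w$, it preserves $D$. It therefore preserves the residue $\cR_1$ of type $D$ through $\fb_1$. Put $\cR_2=\{\fb_2\}$ if $\Pi=\Pi_0$, and $\cR_2=\theta^*\cR_1$ otherwise. In both cases $\fb_2\in\cR_2$.

The group $\Pi$ acts semilinearly on $\fs(\cR_1)\oplus\fs(\cR_2)$, and the fixed points form a semisimple Lie algebra over $F$. Let $Z$ be its variety of Borel subalgebras. Then $Z(\tilde F)=\cR_1\times\cR_2$, and $Z(F)$ is the set of stable pairs in this product. As $Z$ has an $F$-point, it has an open cell that is an affine space over $F$. So $Z(F)$ is Zariski dense in $Z_{\tilde F}$.

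For $(\fb_1',\fb_2')\in\cR_1\times\cR_2$, the space $\fb_1'\cap\fb_2'$ is the kernel of the map
$$\fp(\cR_1)\cap\fp(\cR_2)\longrightarrow\fp(\cR_1)/\fb_1'\ \oplus\ \fp(\cR_2)/\fb_2'.$$
The source is finite dimensional by \eqref{dim}. Hence $\dim(\fb_1'\cap\fb_2')$ is upper semicontinuous on $Z_{\tilde F}$. For $i\in D$, its value at $(hs_i\fb^+,\fb_2)$ is $|I|+\ell(w)-1$. By density, some stable pair has intersection of dimension less than $|I|+\ell(w)$. This contradiction proves the claim.

After conjugating by $h$, we may assume that $(\fb^+,\fb^-)$ is stable. Then $\gamma^*=\tau_\gamma(\mu_\gamma\ot\gamma)$ with $\tau_\gamma\in B^+(\tilde F)\cap B^-(\tilde F)=T(\tilde F)$. The $\tau_\gamma$ form a cocycle for the $F$-torus obtained by twisting $T$ by $\gamma\mapsto\mu_\gamma$. This cocycle is a coboundary, so conjugation by an element of $T(\tilde F)$ completes the proof.
\end{proof}

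\section{Forms over power series rings}

We next show that a twisted form is trivial over each $O_x$. Because the automorphism group is infinite dimensional, we give a direct argument in place of the usual appeal to smoothness.

\begin{prop}\label{Local}
Let $O=k[[\varpi]]$ and $\tilde O=k[[\varpi^{1/e}]]$. If $\Lambda$ is a Lie $O$-algebra with $\Lambda\ot_O\tilde O\simeq\g'(\tilde O)$, then $\Lambda\simeq\g'(O)$.
\end{prop}

\begin{proof}
Let $F$ and $\tilde F$ be the fraction fields. The group $\Gal(\tilde F/F)$ acts on $\Lambda\ot_O\tilde O\simeq\g'(\tilde O)$, and it acts trivially modulo $\varpi^{1/e}$. So it does not change the reduction of any chamber. By Lemma \ref{Iwasawa} it preserves each building and all types, and hence its outer parts are trivial. By Proposition \ref{Field} we may therefore assume that $\Lambda$ is an $O$-subalgebra spanning $\g'(F)$, and that
$$\tilde\Lambda:=\Lambda\ot_O\tilde O=g\g'(\tilde O)\quad\text{with }g\in G(\tilde F).$$
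We use $g$ to identify $\Lambda/\varpi\Lambda$ with $\g'$. In this proof, the reduction $\bar Y$ of a subspace $Y\subseteq\g'(F)$ is the image of $Y\cap\Lambda$ in $\Lambda/\varpi\Lambda$. By flatness it can be computed over $\tilde O$. Thus Lemma \ref{Iwasawa} shows that reduction maps $\cB^\pm(F)$ to $\cB^\pm(k)$.

These maps are onto. Indeed, let $\cR$ be the $i$-panel of $\fb\in\cB^\pm(F)$, and put
$$\fs=(\fp(\cR)\cap\Lambda)/(\fr(\cR)\cap\Lambda).$$
Over $\tilde O$, an element of $gE_I(\tilde O)$ carries the standard panel to $\cR$. Consequently $\fs\ot_O\tilde O\simeq\mathfrak{sl}_2(\tilde O)$, and $\fs/\varpi\fs$ is the semisimple algebra attached to the $i$-panel of $\bar\fb$. Since $\mathrm{PGL}_2$ is smooth and $O$ is complete with algebraically closed residue field, $\fs\simeq\mathfrak{sl}_2(O)$. So every Borel subalgebra of $\fs/\varpi\fs$ lifts. The image of reduction is thus closed under passing to panels, and it is the whole building.

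Choose $\fb_1\in\cB^+(F)$ and $\fb_2\in\cB^-(F)$ with opposite reductions. Reduction preserves the dimension of a finite dimensional subspace, so
$$\dim(\fb_1\cap\fb_2)\le\dim(\bar\fb_1\cap\bar\fb_2)=|I|.$$
Hence $\fb_1$ and $\fb_2$ are opposite. Replacing $\Lambda$ by a $G(F)$-conjugate, we may assume that they are $\fb^+(F)$ and $\fb^-(F)$.

Now use the $\emptyset$-grading. Write $g=b_1c_1=b_2c_2$ with $b_1\in B^+(\tilde F)$, $b_2\in B^-(\tilde F)$ and $c_1,c_2\in E_I(\tilde O)$. The reductions of $\g'(F)[>r]$ and $\g'(F)[\le r]$ are $\bar c_1^{\,-1}\g'[>r]$ and $\bar c_2^{\,-1}\g'[\le r]$. The pair $(\bar c_1^{\,-1}\fb^+,\bar c_2^{\,-1}\fb^-)$ is opposite, so these reductions are the images of $\g'[>r]$ and $\g'[\le r]$ under a single element of $G(k)$. They therefore meet in $0$.

It follows that $\Lambda$ is graded. To see this, write $\xi\in\Lambda$ as $\xi_1+\xi_2$, with $\xi_1$ in degrees $\le r$ and $\xi_2$ in degrees $>r$. If $\xi_1\notin\Lambda$, take the least $s\geq1$ with $\varpi^s\xi_1\in\Lambda$. Then $\varpi^s\xi_1$ and $-\varpi^s\xi_2$ have the same nonzero reduction, which is impossible.

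By Lemma \ref{Graded}(a), $\tilde\Lambda=\gr\tilde\Lambda=\tau\g'(\tilde O)$ for some $\tau\in T(\tilde F)$. The module $\tilde\Lambda\cap\tilde Fe_i=\tau(\alpha_i)\tilde Oe_i$ is spanned by $\Lambda\cap Fe_i$, so $\tau(\alpha_i)\in F^\times\tilde O^\times$. We may thus take $\tau\in T(F)$, and then $\Lambda=\tau\g'(O)$ by faithful flatness.
\end{proof}

\section{The outer class of a twisted form}\label{SecOuter}

\begin{prop}\label{Outer}
Let $\cL$ be a twisted form of $\g'(R)$. There is $\mu\in\Out(A)$, unique up to conjugacy, such that $\cL_K\simeq_KL(\g',\mu)_K$. If $\cL=L(\g',\sigma)$, we may take $\mu=p(\sigma)$.
\end{prop}

\begin{proof}
By Lemma \ref{Finite}, $\cL_K$ becomes trivial over a finite Galois extension. The outer parts of the resulting Galois action define a continuous homomorphism $\rho:\Gal(\bar K/K)\to\Out(A)$. By \eqref{PK}, the conjugacy class of $\rho$ depends only on $\cL_K$. By Proposition \ref{Field}, it determines $\cL_K$.

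The construction of $\rho$ is compatible with extension of $K$. By Lemma \ref{Finite} and Proposition \ref{Local}, $\cL$ is trivial over each $K_x$. So $\rho$ is unramified at every $x\in k^\times$. The finite extensions of $K$ that are unramified outside $0$ and $\infty$ are the fields $k(t^{1/m})$. Hence $\rho$ factors through $\Gal(\tilde K/K)$ for some $m$, and it is determined by $\mu=\rho(\delta^{-1})$. For $L(\g',\sigma)$ the element $\delta^{-1}$ acts by $\sigma\ot\delta^{-1}$, whose outer part is $p(\sigma)$. All assertions follow.
\end{proof}

The class of $\mu$ is the \emph{outer class} $p(\cL)$. For a twisted form $\cL$ of $\g(R)$, the derived algebra $\cL'$ is a twisted form of $\g'(R)$, and we put $p(\cL)=p(\cL')$.

Fix $\mu\in\Out(A)$, and put
$$\cL_0=L(\g',\mu),\qquad\eta=\mu\ot\delta^{-1},\qquad J=J(\mu).$$
Let $\cX(\mu)$ be the set of $R$-subalgebras of $(\cL_0)_K$ that span $(\cL_0)_K$ and are twisted forms of $\g'(R)$. Every twisted form of outer class $\mu$ is $R$-isomorphic to a member of $\cX(\mu)$.

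\begin{lm}\label{Families}
The map $\cL\mapsto(\cL_x)_{x\in k^\times}$ is a bijection from $\cX(\mu)$ onto the set of families of models of the $\g'(K_x)$ in which almost all members equal $\g'(O_x)$.
\end{lm}

\begin{proof}
Let $\cL\in\cX(\mu)$. By Proposition \ref{Local}, $\cL_x$ is the image of $\g'(O_x)$ under an automorphism of $\g'(K_x)$. Since $\Out(A)$ stabilizes $\g'(O_x)$, it follows from \eqref{PK} that $\cL_x$ is a model. Both $\cL$ and $\cL_0$ are finitely generated Lie $R$-algebras, so they agree after one nonzero element of $R$ is inverted. Bijectivity is Lemma \ref{Glue}.
\end{proof}

Let $\Omega$ be a $\Gamma_\mu$-orbit in $I$. The row sums of $(a_{ij})_{i,j\in\Omega}$ are all equal. By \cite[Corollary 4.3]{K}, applied to the vector $(1,\dots,1)$, they are positive exactly when $\Omega$ is of finite type. So $J$ is the union of the orbits of finite type, as stated in the introduction.

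Let $\bM_K$ be the centralizer of $\eta$ in $G(\tilde K)$. It acts on $(\cL_0)_K$ by $K$-automorphisms.

\begin{lm}\label{Small}
$\bM_K\subseteq M_J(\tilde K)$.
\end{lm}

\begin{proof}
We first show that an element $w\in W$ fixed by $\Gamma_\mu$ lies in $W_J$. If $w\ne1$, its left descent set $D$ is nonempty, of finite type and $\Gamma_\mu$-stable. So $D\subseteq J$. The longest element $w_D$ of $W_D$ is fixed by $\Gamma_\mu$, and $w_Dw$ is shorter than $w$. Induction on the length applies.

Now let $g\in\bM_K$. If $\mu^j\in\Gamma_\mu$, then $\eta^j$ normalizes $B^\pm(\tilde K)$ and acts on the Bruhat cells through $\mu^j$. Hence, for either sign, the Bruhat cell of $g$ is indexed by a fixed element of $W$. Thus $g\in P_J^+(\tilde K)\cap P_J^-(\tilde K)$, and \eqref{Levi} applies.
\end{proof}

Let $N(\mu)$ be the group of all maps $\kappa\ot\phi$, where $\kappa\in\Out(A)$, where $\phi(z)=bz^\ep$ with $b\in k^\times$ and $\ep=\pm1$, and where $\kappa\mu\kappa^{-1}=\mu^\ep$. The subgroup with $\phi=1$ is the centralizer $C(\mu)$ of $\mu$ in $\Out(A)$. Since $\phi\delta\phi^{-1}=\delta^\ep$, the map $\kappa\ot\phi$ conjugates $\eta$ to $\eta^\ep$. So $N(\mu)$ stabilizes $\cL_0$, normalizes $\bM_K$ and acts on $\cX(\mu)$. Its elements preserve the set $J$, so they preserve or reverse the $J$-grading.

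\begin{lm}\label{Semi}
Let $\cL_1\in\cX(\mu_1)$ and $\cL_2\in\cX(\mu)$, and let $\psi:\cL_1\to\cL_2$ be a $k$-isomorphism. Then $\mu_1\sim\mu$. If $\mu_1=\mu$, then $\psi$ is the restriction of an element of $\bM_KN(\mu)$. This element can be taken in $\bM_KC(\mu)$ if $\psi$ is $R$-linear.
\end{lm}

\begin{proof}
By Lemma \ref{Centroid}, $\psi$ is semilinear for some $t\mapsto at^\ep$. Extend this automorphism to $\phi(z)=bz^\ep$, taking $\phi=1$ if $\psi$ is $R$-linear. Then $\psi$ extends to a $\phi$-semilinear automorphism $g(\kappa\ot\phi)$ of $\g'(\tilde K)$.

This extension conjugates $\mu_1\ot\delta^{-1}$ to a $\delta^{-\ep}$-semilinear map that fixes $\cL_2$ pointwise, hence to $\eta^\ep$. Comparing outer parts gives $\kappa\mu_1\kappa^{-1}=\mu^\ep$. Then $\kappa\ot\phi$ also conjugates $\mu_1\ot\delta^{-1}$ to $\eta^\ep$, and so $g\in\bM_K$.
\end{proof}

The last result of this section reduces the classification for $\g$ to that for $\g'$. It uses the following fact \cite[Proposition 7.5]{ABP}: if $D$ is an integral domain containing $k$, every $D$-automorphism of $\g'(D)$ extends to $\g(D)$.

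\begin{prop}\label{Derived}
The map $\cL\mapsto\cL'$ induces a bijection from the isomorphism classes of twisted forms of $\g(R)$ onto those of $\g'(R)$, both over $R$ and over $k$. It takes $L(\g,\sigma)$ to $L(\g',\sigma|_{\g'})$.
\end{prop}

\begin{proof}
The last assertion is \cite[Lemma 4.3]{ABP}. For surjectivity, take a member of $\cX(\mu)$ with completions $g_x\g'(O_x)$, where $g_x=1$ for almost all $x$. Extend each $g_x\neq1$ to $\g(K_x)$ and apply Lemma \ref{Glue} to $L(\g,\mu)$. The derived algebra of the result has the prescribed completions.

For injectivity, let $\varphi:\cL_1'\to\cL_2'$ be an $R$-isomorphism. By descent, $\cL_1/\cL_1'$ is finitely generated and projective, hence free. Lift a basis to elements $h_j\in\cL_1$, and let $\xi_1,\dots,\xi_q$ generate $\cL_1'$. Consider the $R$-linear equations
$$[h_j^*,\varphi(\xi_l)]=\varphi([h_j,\xi_l])\qquad(1\le l\le q)$$
in the unknowns $h_j^*\in\cL_2$. For each $x$, choose a ring $\tilde O$ as in Lemma \ref{Finite} that trivializes both $\cL_1$ and $\cL_2$. Over $\tilde O$, the map $\varphi$ extends to an isomorphism $\psi_0$, so the equations are solvable there. By faithful flatness over each local ring of $R$, they are solvable over $R$.

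Extend $\varphi$ to a linear map $\psi$ by $\psi(h_j)=h_j^*$. Over $\tilde O$, the difference $\psi-\psi_0$ vanishes on $\g'(\tilde O)$ and takes values in its centralizer $\fc(\tilde O)$. Since $\fc$ is central and contained in $\g'$, the map $\psi$ is a Lie algebra isomorphism over $\tilde O$. This holds for every $x$, so $\psi$ is an isomorphism over $R$.

Finally, by Lemma \ref{Centroid}, a $k$-isomorphism $\cL_1'\to\cL_2'$ becomes $R$-linear once the $R$-structure of $\cL_2$ is twisted by an automorphism of $R$. So it also extends.
\end{proof}

\section{Approximation}

We keep the notation of Section \ref{SecOuter}. By Lemma \ref{Small}, $\bM_K$ lies in $M_J(\tilde K)$. We now show that it is as large there as we need. For $x\in k^\times$, let $\bM^{(x)}$ be the group of elements of $\bM_K$ that stabilize $\g'(O_y)$ for all $y\ne x$.

Call a finite dimensional subalgebra $\fu$ of $\g'$ \emph{admissible} if the following conditions hold:
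\begin{itemize}
\item[\rm(i)] $\mu(\fu)=\fu$.
\item[\rm(ii)] Each element of $\g'$ is killed by all sufficiently long products of operators in $\ad\fu$.
\item[\rm(iii)] $\exp(\ad\fu(F))\subseteq E_J(F)$ for all fields $F$.
\end{itemize}

\begin{lm}\label{Generate}
For every field $F$, the groups $\exp(\ad\fu(F))$ with $\fu$ admissible generate $E_J(F)$.
\end{lm}

\begin{proof}
It suffices to generate $E_\Omega(F)$ for each $\Gamma_\mu$-orbit $\Omega\subseteq J$. The algebra $\g_\Omega$ is finite dimensional and semisimple, and $\g'$ is a sum of finite dimensional $\g_\Omega$-modules. So $E_\Omega(F)$ is the image of the simply connected Chevalley group of $\g_\Omega$. The subalgebras $\fn_\Omega^\pm$ satisfy (ii) and (iii), and their exponentials generate $E_\Omega(F)$.

Suppose first that $\mu(\g_\Omega)=\g_\Omega$. A finite order automorphism of $\g_\Omega$ stabilizes a Borel subalgebra and a Cartan subalgebra contained in it \cite[Theorem 7.5]{St}. Hence there is $h\in E_\Omega(k)$ such that both $h\fn_\Omega^+$ and $h\fn_\Omega^-$ are $\mu$-stable. These two subalgebras are admissible, and their exponentials generate $hE_\Omega(F)h^{-1}=E_\Omega(F)$.

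In the remaining case $\mu=\omega\nu$ with $\nu\in\Aut(A)$ and $\nu\Omega\ne\Omega$. Here $\Gamma_\mu=\langle\nu^2\rangle$, so $\nu\Omega$ is an orbit in $J$ that is disjoint from $\Omega$, and $\nu^2\Omega=\Omega$. Put
$$\fu^\pm=\fn_\Omega^\pm\oplus\fn_{\nu\Omega}^\mp.$$
The two summands commute, because $[e_i,f_j]=0$ for $i\ne j$, and $\mu$ exchanges them. So $\fu^+$ and $\fu^-$ are admissible. They contain $\fn_\Omega^+$ and $\fn_\Omega^-$, as required.
\end{proof}

\begin{thm}[Approximation theorem]\label{Approx}
For each $x\in k^\times$, the group $\bM^{(x)}$ acts transitively on the set of models $M_J(K_x)\g'(O_x)$.
\end{thm}

\begin{proof}
We begin with the torus. Let $c\in k^\times$ be the residue of $z_x$. Then $z-c$ is a uniformizer of $K_x$. So, modulo $T(O_x)=\Hom(Q,O_x^\times)$, each element of $T(K_x)$ has the form $\tau:\alpha\mapsto(z-c)^{\lambda(\alpha)}$ with $\lambda\in\Hom(Q,\Z)$. The product
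$$\tau_1=\prod_{j=0}^{m-1}\eta^j\tau\eta^{-j}\in T(\tilde K)$$
commutes with $\eta$. The values of its $j$th factor are powers of $\zeta_m^{-j}z-c$. This element is a unit in $O_y$ for $y\ne x$, and it is also a unit in $O_x$ when $j\ne0$. Hence $\tau_1\in\bM^{(x)}$ and $\tau_1\g'(O_x)=\tau\g'(O_x)$.

Since $M_J=E_JT$, it remains to prove that every $e\in E_J(K_x)$ has the following property:
\begin{equation}\label{prop}
\text{for each model $\Lambda$ of $\g'(K_x)$ there is $g\in\bM^{(x)}$ with $g\Lambda=e\Lambda$.}
\end{equation}
The elements with this property are closed under products. By Lemma \ref{Generate}, we may therefore take $e=\exp(\ad\xi)$, with $\xi\in\fu(K_x)$ and $\fu$ admissible.

The Lie $O_x$-algebra $\Lambda$ has finitely many generators. For each generator $\beta$, the maps
$$\xi'\mapsto e^{-1}\exp(\ad\xi')\beta-\beta,\qquad \xi'\mapsto\exp(-\ad\xi')e\beta-\beta$$
are polynomial maps from $\fu(K_x)$ to a finite dimensional subspace of $\g'(K_x)$, by (ii). Both vanish at $\xi$. Moreover $\Lambda$ meets every finite dimensional subspace in a lattice, which is open. So $\exp(\ad\xi')\Lambda=e\Lambda$ for all $\xi'$ close enough to $\xi$.

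The ring $R[1/(t-x)]$ is dense in $K_x$, and $L(\fu,\mu)\ot_RK_x=\fu(K_x)$. We can thus choose such a $\xi'$ in $L(\fu,\mu)[1/(t-x)]$. Then $g=\exp(\ad\xi')$ lies in $E_J(\tilde K)$, commutes with $\eta$, and stabilizes $\g'(O_y)$ for $y\ne x$. This proves \eqref{prop}.
\end{proof}

\section{Isomorphism of twisted forms}

We can now write down the normal forms. With $\mu$ and $J=J(\mu)$ as above, let $V_J(O_x)$ be the stabilizer of $\g'(O_x)$ in $V_J(K_x)$. Put
$$\cV(\mu)=\prod_{x\in k^\times}\nolimits'\ V_J(K_x)/V_J(O_x),$$
the set of families of cosets in which almost all cosets are trivial. For $v=(v_x)\in\cV(\mu)$, let
$$\cL_v=\{\xi\in(\cL_0)_K:\ \xi\in v_x\g'(O_x)\text{ for all }x\}.$$
This is a member of $\cX(\mu)$, by Lemma \ref{Glue}. Let $\bM_R$ be the stabilizer of $\cL_0$ in $\bM_K$. By Lemma \ref{Small} and \eqref{Levi}, it acts on $\cV(\mu)$ by conjugation in each factor.

Our first main theorem is stated for $\g'$. By Proposition \ref{Derived}, it classifies the twisted forms of $\g(R)$ as well.

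\begin{thm}\label{Class}
Let $\mu\in\Out(A)$.
\begin{itemize}
\item[\rm(a)] The map $v\mapsto\cL_v$ induces a bijection
$$\bM_R\backslash\cV(\mu)\longrightarrow\bM_K\backslash\cX(\mu).$$
In particular $N(\mu)$ acts on $\bM_R\backslash\cV(\mu)$.
\item[\rm(b)] The $R$-isomorphism classes of twisted forms of $\g'(R)$ of outer class $\mu$ correspond bijectively to the orbits of the finite group $C(\mu)$ on $\bM_R\backslash\cV(\mu)$.
\item[\rm(c)] If two twisted forms are $k$-isomorphic, their outer classes are equivalent under $\sim$. The $k$-isomorphism classes of twisted forms with $p(\cL)\sim\mu$ correspond bijectively to the orbits of $N(\mu)$ on $\bM_R\backslash\cV(\mu)$.
\end{itemize}
\end{thm}

\begin{proof}
(a): By Lemmas \ref{Families} and \ref{Graded}(b), the map $v\mapsto\cL_v$ is an $\bM_R$-equivariant bijection onto the set of $\cL\in\cX(\mu)$ with $\gr\cL_x=\g'(O_x)$ for all $x$.

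For an arbitrary $\cL\in\cX(\mu)$, this equality fails at only finitely many points. Let $x$ be one of them. By Lemma \ref{Graded}(a) and Theorem \ref{Approx}, there is $g\in\bM^{(x)}$ with $\gr(g\cL_x)=\g'(O_x)$. Replacing $\cL$ by $g\cL$ removes $x$ from the set of failures and adds no new point. Repeating this step shows that every $\bM_K$-orbit contains some $\cL_v$.

Suppose that $g\cL_v=\cL_{v'}$ with $g\in\bM_K$. Applying $\gr$ at each $x$, and using Lemmas \ref{Small} and \ref{Graded}(a), we get $g\g'(O_x)=\g'(O_x)$. Hence $g\in\bM_R$.

(b) and (c): These follow from (a), Proposition \ref{Outer} and Lemma \ref{Semi}. For (c), note also that $z\mapsto z^{-1}$ carries $\cX(\mu^{-1})$ onto $\cX(\mu)$ by $k$-isomorphisms.
\end{proof}

To recognize the loop algebras among these forms we use one more invariant. For $\cL\in\cX(\mu)$, define the finite set
$$\Sigma(\cL)=\{x\in k^\times:\ \cL_x\text{ is not graded for the $J$-grading}\}.$$
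Since $\gr(\cL_v)_x=\g'(O_x)$, the set $\Sigma(\cL_v)$ consists of the points where the coset $v_x$ is nontrivial.

\begin{lm}\label{Sigma}
Let $\cL_1,\cL_2\in\cX(\mu)$, and let $\psi:\cL_1\to\cL_2$ be a $k$-isomorphism that is semilinear for $t\mapsto at^\ep$. Then $\Sigma(\cL_1)=\{ay^\ep:y\in\Sigma(\cL_2)\}$.
\end{lm}

\begin{proof}
For $\cL\in\cX(\mu)$, let $\tilde\cL$ be its $S$-span in $\g'(\tilde K)$, and let $\tilde\cL^0$ be the largest graded submodule of $\tilde\cL$. The module $\tilde\cL\ot_RO_x$ is the direct sum of the models $\mu^j\cL_x$, $0\le j<m$, which correspond to the $m$ choices of $z_x$. These models are graded if and only if $\cL_x$ is. So $\Sigma(\cL)$ is the support of the $R$-module $\tilde\cL/\tilde\cL^0$.

By Lemmas \ref{Small} and \ref{Semi}, $\psi$ extends to a semilinear automorphism of $\g'(\tilde K)$ that preserves or reverses the grading. It therefore induces a semilinear isomorphism between the two quotient modules.
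\end{proof}

In particular, the set $\Sigma$ depends only on the $R$-isomorphism class of a form. So it is defined for every twisted form of $\g'(R)$ of outer class $\mu$. For a twisted form $\cL$ of $\g(R)$ we put $\Sigma(\cL)=\Sigma(\cL')$. We come to the second main theorem.

\begin{thm}\label{Main}
Let $k$ be algebraically closed of characteristic $0$, let $A$ be indecomposable, symmetrizable and not of finite type, and let $\fa$ be $\g$ or $\g'$. Let $\mu\in\Out(A)$.
\begin{itemize}
\item[\rm(a)] For a twisted form $\cL$ of $\fa(R)$ of outer class $\mu$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\cL\simeq_RL(\fa,\mu)$.
\item[\rm(ii)] $\cL$ is $k$-isomorphic to a loop algebra of $\fa$.
\item[\rm(iii)] Infinitely many automorphisms of $R$ are induced by $k$-automorphisms of $\cL'$.
\item[\rm(iv)] $\Sigma(\cL)=\emptyset$.
\end{itemize}
\item[\rm(b)] If $J(\mu)=I$, these conditions hold for every twisted form of outer class $\mu$.
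\item[\rm(c)] If $J(\mu)\ne I$, every finite subset of $k^\times$ equals $\Sigma(\cL)$ for some twisted form $\cL$ of outer class $\mu$. The twisted forms of outer class $\mu$ fall into exactly $|k|$ isomorphism classes over $k$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{Derived} we may take $\fa=\g'$.

(a): Clearly (i) implies (ii). Every loop algebra has the automorphisms $z\mapsto bz$, which induce $t\mapsto b^mt$ on the centroid. So (ii) implies (iii). A nonempty finite subset of $k^\times$ is preserved by only finitely many maps $y\mapsto ay^{\pm1}$, so (iii) implies (iv) by Lemma \ref{Sigma}. Finally, $\cL\simeq_R\cL_v$ for some $v$, by Theorem \ref{Class}. If (iv) holds, all the cosets $v_x$ are trivial, and $\cL_v=\cL_0$.

(b): The $I$-grading is trivial, so (iv) holds.

(c): Choose $i\notin J(\mu)$. The element
$$v_x=\exp\bigl((t-x)^{-1}\ad e_i\bigr)\in V_J(K_x)$$
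sends $\alpha_i^\vee$ to $\alpha_i^\vee-2(t-x)^{-1}e_i$, so it is not in $V_J(O_x)$. Take these cosets on a given finite set and trivial cosets elsewhere. Then $\Sigma(\cL_v)$ is the given set.

By Lemma \ref{Sigma}, forms with $\Sigma=\{1,a\}$ and $\Sigma=\{1,b\}$ can be $k$-isomorphic only if $b=a^{\pm1}$. So there are at least $|k|$ classes. There are at most $|k|$, because the members of $\cX(\mu)$ are finitely generated $R$-subalgebras of an algebra of cardinality $|k|$.
\end{proof}

Part (a) gives $L(\g,\sigma)\simeq_RL(\g,p(\sigma))$. Together with Theorem \ref{Class}(c), this recovers \eqref{abp}. We end with the answer to Pianzola's question.

\begin{cor}\label{Answer}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] The outer class is a bijection from the $R$-isomorphism classes of twisted forms of $\g(R)$ onto the conjugacy classes of $\Out(A)$.
\item[\rm(b)] For all twisted forms of $\g(R)$, $\ \cL_1\simeq_k\cL_2\iff p(\cL_1)\sim p(\cL_2)$.
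\item[\rm(c)] Every twisted form of $\g(R)$ is $k$-isomorphic to a loop algebra of $\g$.
\item[\rm(d)] There are only finitely many twisted forms of $\g(R)$ up to $k$-isomorphism.
\item[\rm(e)] $\sum_{j\in\langle\nu\rangle i}a_{ij}>0$ for all $\nu\in\Aut(A)$ and $i\in I$.
\end{itemize}
\end{cor}

\begin{proof}
Each $\Gamma_\mu$ is a cyclic subgroup of $\Aut(A)$, and $\Gamma_\nu=\langle\nu\rangle$ for $\nu\in\Aut(A)$. So (e) says that $J(\mu)=I$ for all $\mu\in\Out(A)$. Now apply Theorems \ref{Class}(c) and \ref{Main}.
\end{proof}

\begin{cor}
If $\cL$ is a twisted form of $\g(R)$ of outer class $\mu$ and $\mu^m=1$, then $\cL\ot_RS\simeq_S\g(S)$. Thus every twisted form is an $S/R$-form in the sense of \cite{ABP}.
\end{cor}

\begin{proof}
Over the Laurent polynomial ring $S$, the twisted form $\cL\ot_RS$ has outer class $1$, and $J(1)=I$. Apply Theorem \ref{Main}(b).
\end{proof}

\begin{rem}
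(a) Condition (e) of Corollary \ref{Answer} holds if $\Aut(A)=1$. Then the only twisted forms are $\g(R)$ and $L(\g,\omega)$. It also holds if the Dynkin diagram is a tree with no bond $a_{ij}=a_{ji}\le-2$, since two adjacent nodes in one orbit must then form a simple central edge. In affine type every proper subdiagram is of finite type, so (e) fails exactly for $A_\ell^{(1)}$, $\ell\ge1$.

(b) Let $A=\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$ with $a\ge2$, and let $\nu$ exchange the two nodes. Each of the outer classes $1$, $\omega$ and $\omega\nu$ carries a single form. For $\mu=\nu$ we have $J(\mu)=\emptyset$. Then $V_J$ is the group generated by the positive real root groups, and $\bM_R\simeq S^\times\simeq k^\times\times\Z$.

(c) When $J(\mu)\ne I$, the classification is by an orbit space and not by a list of discrete invariants. This cannot be avoided, since by Theorem \ref{Main}(c) and Lemma \ref{Sigma} the moduli include all finite configurations in $k^\times$ modulo $y\mapsto ay^{\pm1}$. We have not treated nonsymmetrizable matrices or base fields that are not algebraically closed.
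\end{rem}

\end{document}
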